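\documentclass[conference,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Shortest paths in linear time on\\ two-dimensional cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-dimensional cellular automaton can decide in $O(n)$ steps whether an $n\times n$ maze has a solution. Whether it can mark a \emph{shortest} solution in the same time is a question that goes back to Beyer's thesis of 1969. Linear time was known for meshes whose processors handle words of $\Theta(\log n)$ bits. We obtain it for a deterministic automaton with a fixed finite set of states. The automaton also labels every cell with its distance from the entrance modulo~$3$. The main tool is a compact form of the distances between the border cells of an $m\times m$ maze: their table has only $O(m^{7/4})$ nonzero mixed differences.
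\end{abstract}

\section{Introduction}

\subsection{Pictures and linear time}

\noindent
A cellular automaton (CA) that receives an $n\times n$ picture, one pixel per cell, needs about $n$ steps to carry a bit from one side to the other. For a problem that depends on the whole picture, \emph{linear time} $O(n)$ is therefore optimal.

Some problems are solved within this bound although the objects they concern are much longer than $n$. The classical example is connectivity: a component may wind through $\Omega(n^2)$ pixels, and yet the shrinking algorithms of Beyer~\cite{Beyer} and Levialdi~\cite{Levialdi} test connectivity in linear time. Beyer also showed that a CA decides in linear time whether a maze has a solution.

\subsection{Mazes on automata and on mesh computers}

\noindent
Shrinking preserves topology but destroys lengths. To find a \emph{shortest} path, the natural method is the wavefront of Moore~\cite{Moore} and Lee~\cite{Lee}. A wave leaves the entrance, each cell records its arrival time modulo~$3$, and the path is traced back from the exit. A CA can do this, but the time is proportional to the length of the path, which may be of order $n^2$.

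Miller and Stout~\cite{MS} reached time $O(n)$ on the \emph{mesh computer}, a stronger model in which each pixel has a processor that stores words of $\Theta(\log n)$ bits and operates on them in one step. Their algorithm computes the table of distances between the border cells of a square from the tables of its four quadrants.

\subsection{Linear time without words?}

\noindent
The question whether a finite-state array can mark a shortest path in linear time goes back to~\cite{Beyer} and has, as far as we know, remained open. A group of cells can play the part of a word processor, as in Stout's \emph{clerks}~\cite{Stout}, but two obstacles prevent a direct simulation of the algorithm of~\cite{MS}.
\begin{enumerate}
\item \emph{Space.} The largest tables have $\Theta(n^2)$ entries of $\Theta(\log n)$ bits, whereas the automaton holds $O(n^2)$ bits.
\item \emph{Time.} Combining these tables takes order $n$ operations on words, each of which costs the automaton more than constant time. Moreover, only $O(n^2)$ bits can cross the middle of the array in linear time.
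\end{enumerate}

\subsection{Sparse tables and hubs for linear time}

\noindent
We answer the question positively.

\begin{theorem}\label{main}
There is a cellular automaton that solves the shortest path problem on $n\times n$ mazes in time $O(n)$.
\end{theorem}

The precise requirement is given in Definition~\ref{def:solve}. The proof cuts the maze into tiles whose side $m$ is smaller than $n$ by a small power of $n$. It has three parts.
\begin{enumerate}
\item The table of each tile is reduced to a \emph{file} of $O(m^{7/4})$ words, which lists its nonzero mixed differences.
\item The distances from the entrance to all tile borders are computed from the files alone, on a mesh computer of side $m$, in time $m(\log n)^{O(1)}$.
\item The files are moved to one corner of the array, and the answers are moved back, at the speed of one cell per step.
\end{enumerate}
Only the last part takes linear time. The first two save a power of $n$, which absorbs the cost of simulating words.

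We borrow several ideas. Abboud, Gawrychowski, Mozes and Weimann~\cite{AGMW} proved that the distances between $k$ vertices of an unweighted planar graph with $N$ vertices can be encoded in $\sqrt{kN}(\log N)^{O(1)}$ bits. Our files are longer than this encoding. Their advantage here is that they are obtained from the table by subtractions and can be consulted without being expanded. Describing a matrix by its nonzero mixed differences, its \emph{core}, is familiar for Monge matrices~\cite{Russo,GGK}. The interval property with which we bound the core is the planarity argument behind~\cite{Klein,LP}. Relaxing all the edges of a table by monotone search comes from~\cite{SMAWK,FR}. Finally, hub vertices are due to Ullman and Yannakakis~\cite{UY}, and they have been chosen deterministically in~\cite{King,KS}. We choose them among the level sets of polynomial hash functions, so that the paths to be met never have to be stored together.

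\emph{Structure of the paper:} Section~\ref{sec:prelim} defines the two machine models, the cores and the files. Section~\ref{sec:tile} bounds and computes the file of a tile. Section~\ref{sec:centre} computes distances from the files. Section~\ref{sec:ca} implements both on a CA and proves Theorem~\ref{main}. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cellular automata and mazes}

\begin{definition}[cellular automaton]
A \emph{cellular automaton} has a finite set of states $Q$, containing an input alphabet and a border state $\sharp$, and a transition function $Q^5\to Q$. On a picture of side $n$, each cell of $[0,n-1]^2$ starts in the state given by its pixel, and all other cells stay in state $\sharp$. At each step every cell of the square applies the transition function to its own state and those of its four neighbors.
\end{definition}

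\begin{definition}[shortest path problem]\label{def:solve}
A \emph{maze} is a square picture whose cells are \emph{walls} or \emph{free}, with two distinguished free cells $s$ and $t$. Two free cells are adjacent if they share a side, and $d$ is the distance in this graph. A CA \emph{solves the shortest path problem in time $T(n)$} if, on every maze of side $n$, its configuration is constant from time $T(n)$ on and satisfies the following conditions:
\begin{itemize}
\item the state of each free cell $v$ gives $d(s,v)\bmod 3$, or indicates that $d(s,v)=\infty$;
\item the cells in a \emph{marked} state are exactly those of one shortest path from $s$ to $t$, and no cell is marked if there is no such path.
\end{itemize}
\end{definition}

We use two classical facts.
\begin{itemize}
\item[(A1)] All the cells of a square of side $n$ can be made to enter a given state simultaneously, after $\Theta(n)$ steps (firing squad synchronization~\cite{Beyer,Shinahr}).
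\item[(A2)] A row of cells simulates a multitape Turing machine with constant slowdown~\cite{Smith}.
\end{itemize}

\subsection{Mesh computers}

\noindent
A \emph{word} has $O(\log n)$ bits, where $n$ is the side of the maze. The notation $\tO$ hides a factor $(\log n)^{O(1)}$.

\begin{definition}[mesh computer]
A \emph{mesh computer of side $r\le n$} is an $r\times r$ grid of synchronous processors running one fixed program. Each processor knows $n$, $r$ and its coordinates, and has $O(\log n)$ registers of one word. In one step it performs a usual arithmetic or addressing instruction, or exchanges a word with a neighbor.
\end{definition}

Disjoint subsquares of a mesh computer can work as independent mesh computers. We need two more facts.
\begin{itemize}
\item[(M1)] In $\tO(r)$ steps, a mesh computer of side $r$ simulates one step of a parallel random access machine (PRAM) with $O(r^2)$ processors and concurrent reads and writes, whose shared memory consists of the registers of the mesh. This is done by sorting~\cite{TK,NS}.
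\item[(M2)] In $\tO(r)$ steps, it computes all distances in a directed graph with $O(r)$ vertices, given by a matrix of nonnegative weights of one word each. It suffices to perform $O(\log r)$ min-plus squarings with Cannon's algorithm~\cite{Cannon}.
\end{itemize}
On a PRAM with one processor per item, sorting, prefix sums and minima take $\tO(1)$ steps. So does pointer jumping in a forest given by parent pointers. It finds the nearest proper ancestor of every node in a given set, and it marks all the ancestors of a given set of nodes.

\subsection{Distance tables and their cores}

\begin{definition}[piece]
A \emph{piece} is a connected graph with edges of length one, drawn without crossings in a closed disc, together with distinct vertices $t_1,\dots,t_k$ that lie on the boundary of the disc in this cyclic order. These vertices are its \emph{terminals}. Its \emph{table} $D$ is defined by letting $D(i,j)$ be the distance from $t_i$ to $t_j$ in the piece.
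\end{definition}

We use only one topological property:
\begin{itemize}
\item[(J)] If $a,b,c,e$ are distinct terminals in cyclic order, then every path from $a$ to $c$ has a common vertex with every path from $b$ to $e$.
\end{itemize}

\begin{definition}[core]
The \emph{mixed differences} of a table are the numbers
\begin{multline*}
\mu(i,j)=D(i,j)+D(i+1,j+1)\\-D(i+1,j)-D(i,j+1).
\end{multline*}
The \emph{core} is the list of the triples $(i,j,\mu(i,j))$ with $1\le i,j<k$ and $\mu(i,j)\neq0$.
\end{definition}

The first row and the core determine the table, since by telescoping
\begin{equation}\label{eq:decode}
D(i,j)=D(1,i)+D(1,j)+\sum_{i'<i,\ j'<j}\mu(i',j').
\end{equation}

\subsection*{A core in a simple case: an example}

\noindent
Let the piece be a corridor $t_1,\dots,t_k$ along the boundary. Then $D(i,j)=|i-j|$, so that $\mu(i,i)=-2$ and $\mu(i,j)=0$ for distinct $i,j<k$. The table has $k^2$ entries and the core has $k-1$.

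\subsection{Tiles and files}

\noindent
\textbf{Convention} (side of the maze). We assume that
\[
n=\lambda^{160},\qquad m=n/\lambda,
\]
where $\lambda$ is a power of two that is at least a large constant $\lambda_0$. Section~\ref{sec:ca} removes this assumption. Any fixed power of $\log n$ is $o(\lambda)$.

\smallskip
We cut the maze into $\lambda^2$ disjoint \emph{tiles} of side $m$. The \emph{border} of a square of cells consists of its first and last rows and columns. Consider the graph induced by the free cells of one tile. Each component that meets the border is a piece. Its terminals are its border cells in clockwise order, and the disc is the square spanned by the centers of the cells of the tile.

\begin{definition}[file]
The \emph{file} of a tile gives, for each of its pieces, the ordered list of the positions of the terminals, the first row of the table, and the core. If the tile contains $s$, the file also gives the position of $s$ and its distances inside the tile to the border cells.
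\end{definition}

Let $V$ consist of $s$ and of the free border cells of all the tiles. Then $|V|\le5n\lambda$.

\section{Compressing the tiles}\label{sec:tile}

\noindent
The first lemma is a statement about planar graphs. The second one applies it to a tile.

\begin{lemma}[sparse core]\label{lem:core}
The core of a piece with $E$ edges and $k$ terminals has $O(k+E^{1/2}k^{3/4})$ entries.
\end{lemma}

\begin{lemma}[computations in a tile]\label{lem:tile}
The file of a tile has $O(m^{7/4})$ words. A mesh computer of side $m$ that holds the tile, one cell per processor, can do the following in $\tO(m)$ steps:
\begin{enumerate}
\item compute the file;
\item given a label $a(u)\in\{0,\dots,n^2\}\cup\{\infty\}$ on each free cell $u$, compute $\min_u\,(a(u)+d_T(u,v))$ for each free cell $v$, where $d_T$ is the distance inside the tile.
\end{enumerate}
\end{lemma}

\subsection*{Proof of Lemma~\ref{lem:core}}

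\noindent
In this proof $d$ is the distance in the piece, and indices are taken modulo $k$. We may assume $k\ge4$. \emph{Gap} $i$ is the place between $t_i$ and $t_{i+1}$. A \emph{chord} is a pair $\{i,j\}$ of distinct gaps with $\mu(i,j)\ne0$; this is well defined because $\mu$ is symmetric. The core has at most $k$ entries plus two for each chord. We count the chords in five steps.

\medskip\noindent
\textbf{1) The interval property:} For any vertices $u,v$ and any number $\theta$, let
\[
X=\{x : d(x,u)-d(x,v)\ge\theta\}.
\]
We claim that there are at most two gaps $i$ such that exactly one of $t_i,t_{i+1}$ belongs to $X$.

Let $x\in X$. Along a shortest path from $x$ to $v$, each step decreases $d(\cdot,v)$ by one and $d(\cdot,u)$ by at most one, so the path stays in $X$. Hence any two vertices of $X$ are joined inside $X$. In the same way, a shortest path to $u$ from a vertex outside $X$ stays outside $X$, so any two vertices of the complement are joined inside the complement. By (J), four terminals in cyclic order cannot lie alternately in $X$ and outside $X$. This proves the claim.

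\medskip\noindent
\textbf{2) A cut for each chord:} For a gap $i$ and an integer $\theta$, put
\begin{gather*}
\varphi_i(x)=d(x,t_{i+1})-d(x,t_i),\\
S_{i,\theta}=\{x:\varphi_i(x)\ge\theta\}.
\end{gather*}
Let $\partial S_{i,\theta}$ be the set of edges with exactly one end in $S_{i,\theta}$. Observe that
\[
\mu(i,j)=\varphi_i(t_{j+1})-\varphi_i(t_j).
\]

Given a chord $\{i,j\}$ with $1\le i<j\le k$, let $\theta$ be the larger of the two distinct values $\varphi_i(t_j)$ and $\varphi_i(t_{j+1})$. Exactly one of $t_j,t_{j+1}$ lies in $S_{i,\theta}$. By the triangle inequality, $\varphi_i$ is maximal at $t_i$ and minimal at $t_{i+1}$. Hence $t_i\in S_{i,\theta}$ and $t_{i+1}\notin S_{i,\theta}$.

By step~1, membership in $S_{i,\theta}$ changes at gaps $i$ and $j$ and at no other gap. Therefore $\partial S_{i,\theta}$ separates the arc $t_{i+1},\dots,t_j$ from the arc $t_{j+1},\dots,t_i$. We call it the \emph{cut} of the chord. Since $(i,\theta)$ determines $j$, different chords receive different pairs $(i,\theta)$.

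\medskip\noindent
\textbf{3) Few chords have a large cut:} For an edge $uv$, put $\psi_{uv}(x)=d(x,u)-d(x,v)$. Then
\begin{align*}
\sum_{i,\theta}|\partial S_{i,\theta}|
&=\sum_{uv}\sum_i|\varphi_i(u)-\varphi_i(v)|\\
&=\sum_{uv}\sum_i|\psi_{uv}(t_{i+1})-\psi_{uv}(t_i)|.
\end{align*}
The function $\psi_{uv}$ takes its values in $\{-1,0,1\}$. By step~1, each of the conditions $\psi_{uv}\ge0$ and $\psi_{uv}\ge1$ changes at no more than two gaps. So each inner sum is at most $4$, and the total is at most $4E$.

Fix a real $p>0$, and call a chord \emph{thin} if its cut has at most $p$ edges. At most $4E/p$ chords are not thin.

\medskip\noindent
\textbf{4) A thin chord is crossed by few chords:} Two chords \emph{cross} if their four gaps are distinct and alternate around the disc. Take a thin chord, and let $I$ and $J$ be the two arcs of terminals that it separates. Choose one end of each edge of its cut. This gives a set $C$ of at most $p$ vertices that meets every path from $I$ to $J$. Hence, for $x\in I$ and $y\in J$,
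\[
d(x,y)=\min_{c\in C}\,\bigl(d(x,c)+d(c,y)\bigr).
\]
Order $C$. For $c<c'$ in $C$, let $P_{c,c'}(x,y)$ be the truth value of
\[
d(x,c)+d(c,y)\le d(x,c')+d(c',y).
\]
These values determine the first $c$ that attains the minimum.

A crossing chord can be written $\{a,b\}$ with $t_a,t_{a+1}\in I$ and $t_b,t_{b+1}\in J$. Associate with it the \emph{square} $\{t_a,t_{a+1}\}\times\{t_b,t_{b+1}\}$. If a single $c$ attained the minimum at all four corners, the terms of $\mu(a,b)$ would cancel. So some $P_{c,c'}$ is not constant on the square, and it changes along one of its sides.

Fix $c<c'$. For fixed $x$, the condition $P_{c,c'}(x,y)$ is a threshold on $d(y,c')-d(y,c)$, so by step~1 it changes at no more than two gaps. The same holds for fixed $y$. Thus $P_{c,c'}$ changes along at most $2|I|+2|J|=2k$ sides, and each side belongs to at most two squares. There are at most $p^2/2$ pairs $c<c'$. Consequently, at most $2p^2k$ chords cross the given thin chord.

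\medskip\noindent
\textbf{5) Counting the thin chords:} Let $M$ be their number. Draw the gaps as $k$ points of a circle, in general position, and the thin chords as segments. By step~4, there are at most $p^2kM$ crossings.

The crossing lemma~\cite{ACNS} states that a drawing of a simple graph with $k$ vertices and $M\ge4k$ edges has $\Omega(M^3/k^2)$ crossings. It follows that $M=O(k+pk^{3/2})$. Together with step~3, the number of chords is
\[
O(k+pk^{3/2}+E/p).
\]
The choice $p=E^{1/2}k^{-3/4}$ proves the lemma. \hfill$\square$

\subsection*{Proof of Lemma~\ref{lem:tile}}

\noindent
\textbf{1) Length of the file:} Let the pieces of the tile have $E_1,E_2,\dots$ edges and $k_1,k_2,\dots$ terminals. We have $\sum E_i\le2m^2$ and $\sum k_i\le4m$. By the Cauchy--Schwarz inequality,
\[
\sum_iE_i^{1/2}k_i^{3/4}\le\Bigl(\sum_iE_i\Bigr)^{1/2}\Bigl(\sum_ik_i^{3/2}\Bigr)^{1/2}=O(m^{7/4}).
\]
Lemma~\ref{lem:core} now bounds the cores. The rest of the file has $O(m)$ words.

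\medskip\noindent
\textbf{2) Ascending pass:} This step and the next one follow the method of~\cite{MS}. Add a vertex $*$, with an arc of weight $a(u)$ to each free cell $u$ and no incoming arc.

Divide the tile recursively into quadrants. For a square $R$ of this division with side $r\ge2$, let $B_R$ be the set of the free border cells of its four quadrants. It has $O(r)$ elements and contains the free border cells of $R$. We compute all distances between vertices of $B_R\cup\{*\}$ along paths whose cells are in $R$.

Such a path decomposes into paths inside single quadrants and edges between quadrants. The lengths of the former are known from the previous level, or are trivial if $r=2$. So (M2) gives the result in $\tO(r)$ steps on the processors of $R$. All the squares of one level work in parallel, and the total time is $\tO(m)$. Keeping all the results takes $O(1)$ words per processor and level.

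\medskip\noindent
\textbf{3) Descending pass:} Let $b(v)$ be the distance from $*$ to $v$ in the whole tile. This is the value required in item~2. It is known on the border of the tile after step~2.

Suppose that $b$ is known on the border of $R$, and let $v\in B_R$. A shortest path from $*$ to $v$ either has all its cells in $R$, or enters $R$ for the last time at a border cell. Thus $b(v)$ is a minimum of $O(r)$ sums of known values. By (M1), these minima are computed for all $v\in B_R$ in $\tO(r)$ steps. At the last level every free cell is treated. This proves item~2.

\medskip\noindent
\textbf{4) Writing the file:} Step~2 gives the $O(m^2)$ distances between the border cells of the tile. If the tile contains $s$, take $a(s)=0$ and all other labels infinite; this also gives the distances from $s$. Two border cells belong to the same piece exactly when their distance is finite.

In $\tO(1)$ PRAM steps with $O(m^2)$ processors, we sort the terminals by piece and by clockwise position, form all mixed differences, and collect the nonzero ones by prefix sums. By (M1), this proves item~1. \hfill$\square$

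\section{Computing distances from the files}\label{sec:centre}

\begin{lemma}[distances to the borders]\label{lem:centre}
Given the files of all the tiles, a mesh computer of side $m$ computes $d(s,v)$ for every $v\in V$ in $\tO(m)$ steps.
\end{lemma}

The files fit in this mesh with much room to spare. Their total number of words is
\begin{equation}\label{eq:size}
O(\lambda^2m^{7/4})=O(n^2/\lambda^{39}).
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:centre}}

\noindent
Let $H$ be the undirected graph on $V$ with the following edges:
\begin{itemize}
\item the edges of the maze that join different tiles, with weight one;
\item an edge from $s$ to every other border cell that it reaches inside its tile, weighted by the distance inside the tile;
\item for each piece and each $i\ne j$, an edge $t_it_j$ of weight $D(i,j)$.
\end{itemize}
All weights are positive integers less than $n^2$. Every edge of $H$ stands for a path of the maze. Conversely, a path of the maze between vertices of $V$ can be cut at its edges between tiles. So the distance in $H$ is $d$. There are $O(|V|)$ edges of the first two kinds, and they can be listed from the files. Those of the third kind are never listed.

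The proof has five steps:
\begin{enumerate}
\item Reading an entry of a table;
\item Relaxing all the edges;
\item Reducing the problem to hubs;
\item Choosing the hubs;
\item Sharing the work inside the mesh.
\end{enumerate}

\medskip\noindent
\textbf{1) Reading an entry of a table:} For each piece and each dyadic interval of row indices, list the core entries whose row lies in the interval. Sort each list by column and store its prefix sums. We call the result, together with the files, the \emph{index}. By~\eqref{eq:size} it has $\tO(n^2/\lambda^{39})$ words, and a PRAM with that many processors builds it in $\tO(1)$ steps.

The range $i'<i$ in~\eqref{eq:decode} is a disjoint union of $O(\log n)$ dyadic intervals, and one binary search in each list gives its contribution. A single processor therefore reads any $D(i,j)$ in $\tO(1)$ steps.

\medskip\noindent
\textbf{2) Relaxing all the edges:} A \emph{relaxation} replaces a vector $a$ of labels on $V$ by
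\[
a'(v)=\min\Bigl(a(v),\ \min_{uv\in H}\bigl(a(u)+\mathrm{weight}(uv)\bigr)\Bigr).
\]
If $a'(v)<a(v)$, it also records a minimizing $u$, chosen by a fixed rule. We show that $\tO(|V|)$ processors with access to the index perform a relaxation in $\tO(1)$ steps. Our finite labels will be less than $n^3$, so $\infty$ can be represented by $n^4$.

The listed edges are treated directly. Consider a piece with $k$ terminals. Each ordered pair of distinct indices lies in $I\times J$, where $I$ and $J$ are, in some order, the two halves of a dyadic interval, restricted to $[1,k]$. The sum of $|I|+|J|$ over these blocks is $O(k\log k)$. It is enough to treat one block with $O(|I|+|J|)$ processors.

For $i<i'$ in $I$ and $j<j'$ in $J$, the terminals $t_i,t_{i'},t_j,t_{j'}$ are in cyclic order. By (J), shortest paths from $t_i$ to $t_j$ and from $t_{i'}$ to $t_{j'}$ meet. Exchanging their final parts gives the Monge inequality
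\begin{equation}\label{eq:monge}
D(i,j)+D(i',j')\ge D(i,j')+D(i',j).
\end{equation}
For $j\in J$, let $i(j)$ be the least $i\in I$ that minimizes $a(t_i)+D(i,j)$. Then $i(j)$ is nonincreasing in $j$. Indeed, if $j<j'$ and $i=i(j)<i'=i(j')$, then
\begin{align*}
a(t_i)+D(i,j)&\le a(t_{i'})+D(i',j),\\
a(t_{i'})+D(i',j')&<a(t_i)+D(i,j'),
\end{align*}
and the sum of these inequalities contradicts~\eqref{eq:monge}.

We first find $i(j)$ for the middle $j$ of $J$, then for the middles of the two remaining parts, and so on. Each search is confined between the answers already found on its two sides. At a given level these ranges overlap only at their ends, so their total length is at most $|I|+|J|$. Processors are assigned to them by prefix sums, and entries are read by step~1. There are $O(\log k)$ levels.

\medskip\noindent
\textbf{3) Reducing the problem to hubs:} Fix a prime $q$ with $\lambda^3\le q\le2\lambda^3$; the PRAM finds one by trial division. Let $d_j(u,v)$ be the least weight of a walk from $u$ to $v$ with at most $j$ edges of $H$. Starting from the label $0$ on $u$ and $\infty$ elsewhere, $j$ relaxations give $d_j(u,\cdot)$.

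Call $(u,v)$ \emph{tight} if $d_q(u,v)<d_{q-1}(u,v)$. For a tight pair, the recorded minimizers trace a walk $P(u,v)$ of weight $d_q(u,v)$. It has exactly $q$ edges, by tightness. Its vertices are distinct, because removing a cycle would lower its weight. A \emph{hub set} is a set $Z\subseteq V$ that contains $s$ and meets $P(u,v)$ for every tight pair.

Let $Z$ be a hub set, and let $\delta$ be the distance in the complete graph on $Z$ with weights $d_{2q}$. We claim that, for every $v\in V$,
\begin{equation}\label{eq:hub}
d(s,v)=\min_{z\in Z}\,\bigl(\delta(s,z)+d_{2q}(z,v)\bigr).
\end{equation}
Every finite term on the right is the weight of a walk from $s$ to $v$, which gives one inequality.

For the other, take a shortest path of $H$ from $s$ to $v$ with as few edges as possible. Cut it into segments of $q$ edges, followed by a remainder of fewer than $q$ edges. Each segment is a shortest path between its ends $u,u'$, with as few edges as possible. Hence $(u,u')$ is tight, and the segment can be replaced by $P(u,u')$ without changing the weight. Now every segment contains a hub. So the resulting walk can be cut at hubs into parts of at most $2q$ edges, which proves~\eqref{eq:hub}.

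\medskip\noindent
\textbf{4) Choosing the hubs:} Number the vertices from $0$ to $|V|-1$. Since $|V|\le\lambda^{162}\le q^{54}$, the digits of $v$ in base $q$ are the coefficients of a polynomial $f_v$ of degree less than $54$ over $\mathbb F_q$, the last digit being the constant term. For $\alpha,\beta\in\mathbb F_q$, define the \emph{class}
\[
C_{\alpha,\beta}=\{v\in V:f_v(\alpha)=\beta\}.
\]
Once the other digits are fixed, exactly one value of the last digit gives $f_v(\alpha)=\beta$. So a class has at most $\lceil|V|/q\rceil$ elements.

Any set $W$ of $q$ vertices meets at least $q^2/54$ of the $q^2$ classes. To see this, put $x_{\alpha,\beta}=|W\cap C_{\alpha,\beta}|$. Two distinct polynomials agree at no more than $53$ points, so
\begin{align*}
\sum x_{\alpha,\beta}&=q^2,\\
\sum x_{\alpha,\beta}^2&\le q^2+53\,q(q-1)\le54\,q^2.
\end{align*}
The Cauchy--Schwarz inequality gives the bound.

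By averaging, in any family of paths $P(u,v)$ at least a fraction $1/54$ meet one and the same class. Start with $Z=\{s\}$, and repeat the following \emph{round}: for each class, count the tight pairs whose path avoids $Z$ and meets the class; then add to $Z$ a class with the largest count. There are at most $|V|^2$ tight pairs, so $O(\log n)$ rounds produce a hub set. Its size is
\begin{equation}\label{eq:Z}
|Z|=O\bigl((|V|/q)\log n\bigr)=\tO(n/\lambda^2).
\end{equation}
In particular $|Z|\le m$. At all times $Z$ is described by $s$ and $O(\log n)$ pairs $(\alpha,\beta)$.

\medskip\noindent
\textbf{Recapitulation:} For a source $u$, define the \emph{search} from $u$ as follows.
\begin{enumerate}
\item Perform $2q$ relaxations, keeping the labels and minimizers of each.
\item Trace $P(u,v)$ for all tight pairs $(u,v)$ in parallel, and discard the paths that meet the current $Z$.
\item Use one processor for each triple consisting of a remaining path, one of its vertices and an element $\alpha$, to flag the classes met by each path.
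\item For each class, add up its flags.
\end{enumerate}
A search takes $\tO(q)=\tO(\lambda^3)$ PRAM steps. Apart from the index, which it only reads, it uses $\tO(|V|q^2)=\tO(n\lambda^7)$ processors and words. It returns the contribution of $u$ to the $q^2$ counts of a round, and also the vector $d_{2q}(u,\cdot)$. The paths are recomputed in every round, always with the same result.

\medskip\noindent
\textbf{5) Sharing the work inside the mesh:} Divide the mesh into $\lambda^{30}$ square \emph{modules} of side
\[
\rho=m/\lambda^{15}=n/\lambda^{16}.
\]
A module has $\rho^2=n^2/\lambda^{32}$ processors, enough to hold the index. The whole mesh builds the index and copies it into every module. By (M1), this takes $\tO(m)$ steps.

\emph{One round.} Distribute the sources evenly, so that each module receives $O(n/\lambda^{29})$ of them. A module runs $n/\lambda^{40}$ searches at a time, which requires $\tO(n^2/\lambda^{33})\le\rho^2$ processors and words. It thus runs $O(\lambda^{11})$ batches, and it accumulates their counts in one array of $q^2$ words. Modules do not communicate during this work, so by (M1) a PRAM step costs only $\tO(\rho)$. The time is
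\[
\tO(\lambda^{11}\cdot\lambda^3\cdot\rho)=\tO(n/\lambda^2).
\]
The whole mesh then adds the arrays, selects a class and sends it to all modules, in $\tO(m)$ steps. All the rounds together take $\tO(m)$ steps.

\emph{Distances between hubs.} Distribute the hubs evenly among the modules and run their searches in the same way. For each hub $z$, keep only the values $d_{2q}(z,z')$ with $z'\in Z$. By~\eqref{eq:Z}, a module keeps $\tO(n^2/\lambda^{34})\le\rho^2$ words. The whole mesh arranges these values in a matrix. Since $|Z|\le m$, it computes $\delta$ in $\tO(m)$ steps by (M2).

\emph{Distances to all of $V$.} One module starts from the labels $\delta(s,z)$ on $Z$ and $\infty$ elsewhere, and performs $2q$ relaxations in $\tO(q\rho)$ steps. By~\eqref{eq:hub}, the result is $d(s,\cdot)$ on $V$. \hfill$\square$

\section{From mesh computers to cellular automata}\label{sec:ca}

\noindent
Let $w$ be the least power of two with $w\ge\log_2n$. As $\lambda$ is large, $w$ divides $\lambda$. We cut the array into \emph{blocks} of side $w$, and also into \emph{districts} of side $mw$. A district contains $m\times m$ blocks and $w\times w$ tiles. The district in the top left corner is the \emph{center}.

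Our automaton works in a constant number of phases. Each phase is allotted a sufficiently large multiple of $n$ steps. By repeated use of (A1), all the cells pass to the next phase at the same time.

\subsection{Simulating the words}

\begin{lemma}[districts]\label{lem:district}
After $O(n)$ steps of preparation, a CA can make every district act as a mesh computer of side $m$, with one processor per block and a slowdown of $\tO(1)$. A processor can read and write a constant number of bits in each cell of its block.
\end{lemma}

\begin{proof}
From its input length, a multitape Turing machine can write $w$, $m$, $mw/\lambda$ and $mw$ in unary in time $O(n)$, by repeated doubling. It can then mark the multiples of each of these numbers in time $O(n)$, by sweeping over the unary string. By (A2), the first row and the first column carry out this marking. The marks are copied along the columns and the rows. This delimits blocks, tiles and districts.

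Read row by row in alternating directions, a block is a tape of $w^2\ge\log_2^2n$ cells. With a constant number of tracks it holds $O(\log n)$ words, as in~\cite{Stout}. A head moving on this tape executes an instruction in $w^{O(1)}$ steps. Two adjacent blocks exchange a word one bit at a time, through a fixed pair of adjacent cells. Each of these operations is padded to a fixed duration $w^{O(1)}$ by a counter on another track. All blocks have the same size and start together, so they remain synchronous.

Finally, the processors obtain their coordinates within the district, and the value of $m$, by counting along its rows and columns in $O(m)$ simulated steps. From $m=\lambda^{159}$ they obtain $\lambda$ and $n$.
\end{proof}

A computation of $\tO(m)$ steps in the districts therefore takes $\tO(n/\lambda)=o(n)$ steps of the automaton, and it fits into one phase.

\subsection{Moving the files}

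\noindent
The \emph{mailbox} of a district is its top left square of $(m/\lambda)\times(m/\lambda)$ blocks. Each of these blocks reserves one track for a message of $O(1)$ words. The mailbox can hold the files of all the tiles of its district, because $w^2m^{7/4}=o(m^2/\lambda^2)$.

\begin{lemma}[transport]\label{lem:move}
In $O(n)$ steps, a CA can move the contents of all the mailboxes to disjoint squares of blocks of the center, arranged in the same order as the districts. It can also perform the inverse move in $O(n)$ steps.
\end{lemma}

\begin{proof}
Consider first one row with two marked sets of cells $A$ and $B$ of equal size. Each cell of $A$ releases a token that carries its content. All tokens move left at speed one, turn at the left end, and move right at speed one on a second track. Each cell of $B$ keeps the first token that reaches it on the second track and lets the later ones pass. Tokens never collide, and they turn in their original order. So the $i$th cell of $B$ receives the token of the $i$th cell of $A$, within $2n$ steps. Doing this in the rows and then in the columns moves the contents of $A\times A$ to $B\times B$, in order.

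Now take
\begin{align*}
A&=\{x<n: x\bmod mw<mw/\lambda\},\\
B&=\{0,\dots,m-1\}.
\end{align*}
Both sets are delimited by the marks of Lemma~\ref{lem:district}, and both have $m$ elements. The union of the mailboxes is $A\times A$, and $B\times B$ lies in the center. Since $A$ is a union of intervals whose starting points and lengths are multiples of $w$, blocks are sent onto blocks. Exchanging $A$ and $B$ gives the inverse move.
\end{proof}

The position of a message tells the center which district sent it. The districts therefore never need to know their own coordinates in the array.

\subsection{Marking a shortest path}

\begin{proof}[Proof of Theorem~\ref{main}]
We first remove the assumption on the side. For a maze of side $n_0$, let $\lambda\ge\lambda_0$ be the least power of two such that $n=\lambda^{160}\ge n_0$. Then $n\le Kn_0$ for an absolute integer constant $K$.

Fold an array of side $Kn_0$ like an accordion, in both directions, onto the given array. Each real cell holds $K^2$ virtual cells, and adjacent virtual cells lie in the same real cell or in adjacent ones. The input occupies the first sheet, and all other virtual cells are walls. The position $n$ is marked by (A2), as in Lemma~\ref{lem:district}, and we work in the square of side $n$. Distances are unchanged, and $O(n)=O(n_0)$.

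A district \emph{visits} its $w^2$ tiles by treating them one after another. It spreads the bits of the current tile over its $m^2$ processors, one cell per processor, using (M1). It runs a computation of $\tO(m)$ steps, and it writes back a constant number of bits per cell and a message in its mailbox. The workspace is then reused for the next tile. Visiting all the tiles takes $\tO(m)$ steps, and all the districts do so in parallel.

After the preparation of Lemma~\ref{lem:district}, the automaton proceeds as follows. Messages travel by Lemma~\ref{lem:move}.

\medskip\noindent
\textbf{1) Files:} The districts visit their tiles, compute the files by Lemma~\ref{lem:tile}, and send them to the center.

\medskip\noindent
\textbf{2) Distances on the borders:} The center computes $d(s,v)$ for all $v\in V$ by Lemma~\ref{lem:centre}. It returns to each tile the $O(m)$ values that concern it.

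\medskip\noindent
\textbf{3) Distances everywhere:} A shortest path from $s$ to a cell $v$ of a tile $T$ either stays in $T$ or enters $T$ for the last time at a border cell. Hence
\[
d(s,v)=\min_{u\in V\cap T}\bigl(d(s,u)+d_T(u,v)\bigr).
\]
The districts visit their tiles and compute these values by item~2 of Lemma~\ref{lem:tile}. Each free cell keeps its value modulo~$3$, or the indication that it is infinite.

\medskip\noindent
\textbf{4) A tree of shortest paths:} The distances of adjacent reachable cells differ by at most one. So the residues tell each reachable cell $v\ne s$ which of its neighbors are closer to $s$. It chooses the first of them, in a fixed order of the directions, as its \emph{parent}. If $t$ is reachable, then $t$ and its ancestors form a shortest path. It remains to mark them.

\medskip\noindent
\textbf{5) The path on the borders:} For each reachable $v\in V\cup\{t\}$ other than $s$, we find its nearest proper ancestor in $V$. If the parent of $v$ lies in another tile, it is that ancestor. Otherwise the ancestor lies in the tile of $v$, because a path cannot leave a tile without passing through its border. The districts therefore find these ancestors by pointer jumping while visiting their tiles.

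They send the resulting $O(m)$ pointers per tile to the center, together with the position of $t$ if it is reachable. By pointer jumping, the center determines the ancestors of $t$ that lie in $V$. It reports them to their tiles.

\medskip\noindent
\textbf{6) The path everywhere:} If $t$ is reachable, the reported cells and $t$ are marked. The districts visit their tiles once more. In each tile they mark, by pointer jumping, all cells reached from a marked cell by following parents inside the tile. Every cell marked in this way lies on the chosen path. Conversely, each maximal part of the path inside a tile begins, on the side of $t$, at $t$ or at a border cell, so all of it is marked. The automaton then stops changing.

\medskip
There is a constant number of phases, and each takes $O(n)$ steps. The final configuration satisfies Definition~\ref{def:solve}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

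\noindent
Shortest paths in a maze can be marked in time proportional to the side of the maze with a constant number of bits per cell. The bound is optimal up to a constant factor, since whether $s$ is marked may depend on a cell at distance $n-1$ from it in the array. Our constants are enormous, and we have made no attempt to reduce them.

The automaton performs no arithmetic at the scale of the whole array. Apart from drawing lines and synchronizing its phases, it uses that scale only to carry messages. Lemmas~\ref{lem:district} and~\ref{lem:move} do not depend on mazes. They apply to any problem that can be solved with a constant number of exchanges of short messages between the tiles and the center, provided that each computation takes $\tO(m)$ steps on a mesh computer of side $m$.

Two cases are not covered. The first is that of thin rectangles, where one would like time proportional to the longer side. The second is that of three-dimensional mazes, for which the interval property, and with it our proof of Lemma~\ref{lem:core}, is lost.

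\end{document}
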